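\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim:}}{\hfill$\star$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Vis}{\mathrm{Vis}}

\begin{document}
\parskip 0.1in
\parindent 0.0in

\title{{\bf Optimal Competitive Localization of a Robot\\ in Polygons with Holes and in Geometric Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robot carrying a map and a compass is placed at an unknown point of an environment with $n$ vertices, and must find out where it is. The distance that it travels is compared with the length of the shortest walk that would confirm its starting point to someone who had guessed it. Kleinberg introduced this problem in 1994. For geometric trees the best competitive ratio is known to be $\Theta(\sqrt n)$. Beyond trees, the known upper bounds were $O(n\sqrt{\log\log n/\log n})$ for environments made of rectangles and $O(n)$ in general, even for simple polygons. We close this gap. We give deterministic algorithms with ratio $O(\sqrt n)$ for a robot with vision in an arbitrary polygon with holes, and for a robot in an arbitrary geometric graph of bounded degree, in any dimension. This ratio is optimal even among randomized algorithms, already for simple polygons and for rooms with rectangular obstacles. The compass is essential: without it the ratio is $\Omega(n)$.
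\end{abstract}

\section{Introduction}

{\bf Motivation.}
A visitor is lost in a large hospital. She has a floor plan, but it carries no ``you are here'' dot, and all the wards look alike. Some detail around a nearby corner might tell her exactly where she stands. Which corner it is depends, unfortunately, on the very thing that she wants to know. A robot switched on inside a building has the same difficulty. We determine how much additional walking this ignorance can cost.

{\bf The model and problem formulation.}
The robot is a point moving along polygonal lines in a connected environment $E$, which has a set $V$ of $n\geq1$ {\em vertices}. At every point of its trajectory it perceives a {\em view}. We consider two kinds of environments.
\begin{itemize}
\item A {\em polygon with holes} is a compact region of the plane bounded by disjoint simple closed polygonal curves. Its vertices are the corners of these curves. The view at $p$ is the visibility region $\Vis(p)=\{q:[p,q]\subseteq E\}$, translated so that $p$ becomes the origin.
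\item A {\em geometric graph} is a finite union of segments in $\mathbb{R}^d$. The degree of a point is the number of directions in which one can leave it within $E$. Degrees are bounded by a constant $\Delta$, and the vertices are the points of degree at least 3. The view at $p$ contains the set of these directions, and may contain any other information attached to $p$.
\end{itemize}
The robot knows $E$ but not its starting point $s$. It has a compass and measures distances, so it always knows its displacement from $s$. Its task is to determine $s$. The {\em cost} of an algorithm is the distance travelled; computation is free.

A {\em route} is a polygonal line $\gamma$ starting at the origin. It is {\em feasible} for $h\in E$ if $h+\gamma\subseteq E$. The {\em record} of $\gamma$ at $h$ consists of the views seen when $\gamma$ is followed from $h$ as far as possible. Let $\OPT(s)$ be the infimum of the lengths of routes whose record at $s$ differs from their record at every other point of $E$. No correct algorithm started at $s$ can pay less than $\OPT(s)$. As usual in online search, our algorithms take an arbitrarily small initial step $r_0>0$ as a parameter. We say that they have {\em competitive ratio} $c$ if their cost from every $s$ is at most $c\cdot\max\{r_0,\OPT(s)\}$. In polygons, $r_0$ can be dispensed with whenever any algorithm can dispense with it (see the end of Section~\ref{sec:poly}).

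{\bf Our results.}
We design deterministic localization algorithms with competitive ratio $O(\sqrt n)$ for all geometric graphs (Theorem~\ref{thm:graph}) and for all polygons with holes (Theorem~\ref{thm:poly}). To the best of our knowledge, no ratio $O(n^{1-\epsilon})$ with $\epsilon>0$ was known for any of the following classes: simple polygons, rooms with rectangular obstacles, and geometric graphs with cycles.

The ratio $O(\sqrt n)$ cannot be improved, even by randomization, for trees, for simple polygons or for rectangular obstacles (Proposition~\ref{pro:lower}). Hence the competitive ratio of localization is $\Theta(\sqrt n)$ in all these classes. We also observe that it becomes $\Omega(n)$ if the compass is taken away (Proposition~\ref{pro:compass}).

Both algorithms rest on one procedure. Once the robot has found about $\sqrt n$ vertices within distance $R$ of its start, this procedure reduces the number of possible starting points to $O(\sqrt n)$ at cost $O(R\sqrt n)$. Its analysis uses neither planarity nor the absence of cycles. It relies on counting, and on the fact that translations can be linearly ordered.

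{\bf Related work.}
Guibas, Motwani and Raghavan \cite{GMR} showed how to list the points of a polygon that are consistent with one view. Kleinberg \cite{K} introduced the competitive analysis of the walk needed to choose among such points. Plain search with a doubling radius, in the spirit of \cite{BCR}, has ratio $O(n)$. For geometric trees he obtained the ratio $O(n^{2/3})$ and the lower bound $\Omega(\sqrt n)$. For planar environments made of $n$ rectangles he obtained $O(n\sqrt{\log\log n/\log n})$. Fleischer, Romanik, Schuierer and Trippen \cite{FRST} later achieved the optimal ratio $O(\sqrt n)$ for trees.

For simple polygons, Dudek, Romanik and Whitesides \cite{DRW} gave a strategy with ratio $k-1$, where $k$ is the number of points consistent with the first view, and showed that this is best possible as a function of $k$. Note that $k$ can be linear in $n$. They also proved that minimizing the worst-case travel is NP-hard. Randomized strategies were evaluated experimentally in \cite{RDW}. Koenig, Mitchell, Mudgal and Tovey \cite{KMMT} approximated the best worst-case travel within a polylogarithmic factor. Their benchmark is the cost of the best algorithm from its worst starting point. This can be far larger than $\OPT(s)$, so their result does not bound the competitive ratio.

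We use several ideas from these papers. Exploring the nearest vertices, counting disjoint copies of the explored part, and reading overlaps between copies as periodicity all come from the algorithms for trees \cite{K,FRST}. Eliminating candidates one at a time is the strategy of \cite{DRW}. Walking where most candidates predict that one can walk is the principle of \cite{KMMT}. Our lower bounds follow the scheme of the examples in \cite{K,DRW}. The new ingredients are the climbing procedure of Section~\ref{sec:graph}, with its threshold and its amortized analysis, and the sweep of Section~\ref{sec:poly}.

\section{Preliminaries}

Throughout the paper, $m=\lceil\sqrt n\,\rceil$. Distances between points of $E$ are measured along shortest paths in $E$. Positions of the robot are given relative to its start: the robot is ``at $z$'' when it is at the point $s+z$ of the map.

A {\em hypothesis} is a point $h\in E$ from which the trajectory followed so far would have produced exactly the observed views. The current set of hypotheses is denoted by $H$. It is known to the robot, contains $s$, and can only shrink. Our algorithms halt at the moment when $|H|=1$.

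In both kinds of environments, the view at a point tells whether this point is a vertex and in which directions it can be left. Thus the robot can follow any polygonal line as far as possible, and it recognizes the vertices on which it steps.

Two points of $E$ are {\em $r$-twins} if every route of length at most $r$ has the same record at both. If $r>\OPT(s)$, then $s$ has no $r$-twin other than itself. Our algorithms work in phases, with $r=r_0,2r_0,4r_0,\dots$, and the goal of a phase is to make all remaining hypotheses $r$-twins. When few hypotheses are left, this is done by Algorithm~\ref{alg:elim}.

\begin{algorithm}
\caption{Procedure {\tt Eliminate}$(r)$}\label{alg:elim}
\begin{algorithmic}[1]
\While{some route of length at most $r$ has different records at two hypotheses}
\State Follow this route as far as possible and come back to $0$
\EndWhile
\end{algorithmic}
\end{algorithm}

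\begin{proposition}\label{pro:elim}
If {\tt Eliminate}$(r)$ is called with $k$ hypotheses, then it costs at most $2kr$, and at its end all hypotheses are $r$-twins.
\end{proposition}

\begin{proof}
An iteration costs at most $2r$. The observed record differs from at least one of the two predicted records, so the iteration removes a hypothesis. The second assertion is the exit condition of the loop.
\end{proof}

A {\em link} from a point $p\in E$ is a simple path in $E$ from $p$ to a vertex other than $p$, with no vertex in its interior. In a polygon we also require it to be a segment. Shortest paths in a polygon bend only at vertices. Hence, in both kinds of environments, a shortest path ending at a vertex is a concatenation of links.

For each kind of environment we will give a procedure {\tt Look}$(R)$ that determines, from observations alone, all links of length at most $R$ from the current point, and returns to this point. Algorithm~\ref{alg:survey} uses it to collect up to $m$ vertices near the start.

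\begin{algorithm}
\caption{Function {\tt Survey}$(R)$}\label{alg:survey}
\begin{algorithmic}[1]
\State $M:=\emptyset$; execute {\tt Look}$(R)$
\While{$|M|<m$ and a route $\alpha$ of length at most $R$, made of known links, ends at a vertex $x\notin M$}
\State Follow $\alpha$, execute {\tt Look}$(R)$, and come back to $0$ along $\alpha$
\State Add $x$ to $M$ and store $\alpha$ with it
\EndWhile
\State \Return $M$
\end{algorithmic}
\end{algorithm}

The empty route is allowed in line 2 if the start is a vertex. We write $M=\{x_1,x_2,\dots\}$, and denote by $\alpha_i$ the route stored with $x_i$.

\begin{proposition}\label{pro:survey}
If {\tt Look}$(R)$ costs at most $\lambda R$, then {\tt Survey}$(R)$ costs at most $(2\lambda+2)mR$. At its end, every $h\in H$ has the following properties.
\begin{enumerate}
\item For all $i$, we have $h+\alpha_i\subseteq E$ and $h+x_i\in V$.
\item If $|M|<m$, then every vertex at distance at most $R$ from $h$ belongs to $h+M$.
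\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $m+1$ calls to {\tt Look} and at most $m$ round trips of length at most $2R$. This gives the cost. The first property has been observed by the robot, so it holds for every hypothesis.

Suppose that the second property fails for some vertex. Take a shortest path from $h$ to this vertex, and consider its first vertex outside $h+M$. Procedure {\tt Look} was executed at the start and at all earlier vertices of the path. So this first vertex is reached by a route of length at most $R$ made of known links, and the loop would not have stopped.
\end{proof}

\section{Geometric graphs}\label{sec:graph}

In this section we present Algorithm {\tt Localize1}, whose competitive ratio in geometric graphs is $O(\sqrt n)$. Its main part is procedure {\tt Climb}. We describe and analyze this procedure for both kinds of environments, because it is used again in Section~\ref{sec:poly}.

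\subsection{High level idea of the algorithm}

A phase begins with a survey. If the survey finds fewer than $m$ vertices, then the robot has visited everything within distance $r$, and the phase is over. Otherwise the robot knows a pattern $M$ of $m$ vertices that occurs around every hypothesis. If the copies $h+M$, for $h\in H$, were disjoint, there would be at most $n/m\leq m$ hypotheses, and {\tt Eliminate} would be cheap enough. The difficulty is that the copies can overlap in an arbitrary way.

An overlap $h+x_i=h'+x_j$ gives a short path from $h$ to $h'$: go out along $\alpha_i$, then follow $\alpha_j$ backwards. At the end of this path the pattern occurs again. The robot considers all paths of this form, and checks on its map what the hypotheses predict about the pattern at their ends. If many hypotheses disagree on some prediction, the robot tests it, and many of them disappear.

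Otherwise all predictions are nearly unanimous. A counting argument then shows that almost all hypotheses predict a nearby copy of the pattern that is {\em higher} than the current one in the lexicographic order. The robot moves to the highest such copy. Because it always takes the highest one, the copies that it visits two or more moves apart are disjoint. Thus every second move uses up $m$ new vertices, and there are only $O(n/m)$ moves.

The delicate point is the meaning of ``many''. With $k$ hypotheses left, we use the threshold
\begin{equation}\label{eq:theta}
\theta=\min\Big\{m,\ \frac{k^2}{6m^2}\Big\}.
\end{equation}
The second term is small enough for the counting argument to find a higher copy. The first term guarantees that a minority ignored at some step never becomes a majority later, so all moves can be charged to a single copy of the environment. Finally, $\theta$ is large enough for the total number of tests to be $O(m)$.

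\subsection{Algorithm and analysis}

Assume that {\tt Survey}$(R)$ has returned $M=\{x_1,\dots,x_m\}$. For a vector $z$ and an index $i$, let
\[
A(z,i)=\{h:\ h+z+\alpha_i\subseteq E\ \text{ and }\ h+z+x_i\in V\}.
\]
These are the starting points for which the $i$-th branch of the pattern is present at position $z$. Directly from the definition,
\begin{equation}\label{eq:shift}
h+w\in A(z,i)\iff h\in A(z+w,i).
\end{equation}
By Proposition~\ref{pro:survey} we have $H\subseteq A(0,i)$ for all $i$. In particular $H+x_1\subseteq V$, so $|H|\leq n\leq m^2$.

Let $i,j,l\in\{1,\dots,m\}$ and $z'=z+x_i-x_j$. The {\em test} $(i,j,l)$ at $z$ is the set
\[
T(z;i,j,l)=A(z,i)\cap A(z',j)\cap A(z',l).
\]
A robot at $z$ {\em performs} the test as follows. It follows $z+\alpha_i$ to the point $z+x_i=z'+x_j$, then $z'+\alpha_j$ backwards to $z'$, and then $z'+\alpha_l$. When it has finished, or is blocked, it retraces its steps to $z$. We have $s\in T(z;i,j,l)$ if and only if the robot was not blocked and found vertices at $z+x_i$ and at $z'+x_l$. So performing the test costs at most $6R$, and afterwards $H$ is either contained in the test or disjoint from it.

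Let $k=|H|$, and let $\theta$ be given by (\ref{eq:theta}). A test $T$ is {\em light} if $|H\cap T|<\theta$, {\em heavy} if $|H\setminus T|<\theta$, and {\em splitting} if it is neither. A pair $(i,j)$ is {\em safe} at $z$ if the test $(i,j,l)$ at $z$ is heavy for every $l$. These notions always refer to the current set $H$.

We denote the lexicographic order on vectors by $\prec$. It is a total order, invariant under translations. Procedure {\tt Climb} is given in Algorithm~\ref{alg:climb}.

\begin{algorithm}
\caption{Procedure {\tt Climb}$(M)$}\label{alg:climb}
\begin{algorithmic}[1]
\State $z:=0$
\While{$|H|\geq4m$}
\If{some test at $z$ is splitting}
\State Perform this test
\Else
\State Let $(i,j)$ be a pair safe at $z$ for which $x_i-x_j$ is lexicographically largest\label{l:choose}
\State $z':=z+x_i-x_j$
\State Try to reach $z'$ by following $z+\alpha_i$, and then $z'+\alpha_j$ backwards\label{l:move}
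\State {\bf if} blocked {\bf then} come back to $z$ {\bf else} $z:=z'$
\EndIf
\EndWhile
\State Come back to $0$ by retracing the completed walks of line~\ref{l:move}
\end{algorithmic}
\end{algorithm}

An execution of line~\ref{l:move} is called a {\em move}. If the robot is blocked during a move, then all hypotheses in the heavy test $(i,j,1)$ are removed. Fewer than $m$ hypotheses remain, and the loop ends. Thus only the last move can be blocked.

Let $z_0=0$, and let $z_t$ be the intended destination of the $t$-th move. From the moment when $z_t$ is chosen, we have
\begin{equation}\label{eq:inv}
|H\setminus A(z_t,l)|<m\qquad\text{for every }l.
\end{equation}
Indeed, for $t=0$ this set is empty. For $t\geq1$, the set $A(z_t,l)$ contains a test that was heavy when $z_t$ was chosen, we have $\theta\leq m$, and $H$ only shrinks.

The first lemma shows that line~\ref{l:choose} can always be executed, and that $z_0\prec z_1\prec z_2\prec\cdots$.

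\begin{lemma}\label{lem:up}
Suppose that the robot is at $z=z_t$, that $|H|\geq4m$, and that no test at $z$ is splitting. Then some pair $(i,j)$ with $x_i\succ x_j$ is safe at $z$.
\end{lemma}

\begin{proof}
Let $k=|H|$ and $A_l=H\cap A(z,l)$. By (\ref{eq:inv}) we have $|A_l|>k-m\geq 3k/4\geq\theta$. Since $A(z,l)=T(z;l,l,l)$, this test is not light. It is therefore heavy:
\begin{equation}\label{eq:heavy}
|H\setminus A_l|<\theta\qquad\text{for every }l.
\end{equation}

\begin{claim}\label{cl:popular}
There are indices $i,j$ with $w=x_i-x_j\succ0$ such that the set $G=\{h\in A_i:\ h+w\in A_j\}$ has at least $2\theta$ elements.
\end{claim}

\begin{proofclaim}
The sets $S_l=A_l+z+x_l$ are subsets of $V$. Their total size $\sigma$ satisfies $\sigma\geq3mk/4\geq3m^2$. Let $c(v)$ be the number of these sets that contain the vertex $v$. By the Cauchy--Schwarz inequality and $n\leq m^2$,
\[
\sum_{i\neq j}|S_i\cap S_j|=\sum_{v\in V}c(v)^2-\sigma\ \geq\ \frac{\sigma^2}{m^2}-\sigma\ \geq\ \frac23\cdot\frac{\sigma^2}{m^2}\ \geq\ \frac38k^2 .
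\]
The sum has fewer than $m^2$ terms. So for some $i\neq j$ we have $|S_i\cap S_j|\geq 3k^2/(8m^2)\geq2\theta$. Since $x_i\neq x_j$, we may assume by symmetry that $x_i\succ x_j$. The map $h\mapsto h+z+x_i$ is a bijection from $G$ onto $S_i\cap S_j$.
\end{proofclaim}

Fix any $l$. The translation $h\mapsto h+w$ maps $G$ injectively into $H$. By (\ref{eq:heavy}), fewer than $\theta$ elements of $G$ are mapped outside $A_l$. Hence more than $\theta$ hypotheses $h$ satisfy
\[
h\in A(z,i),\qquad h+w\in A(z,j),\qquad h+w\in A(z,l).
\]
By (\ref{eq:shift}), all of them belong to $T(z;i,j,l)$. This test is not light, so it is heavy. As $l$ was arbitrary, the pair $(i,j)$ is safe.
\end{proof}

We now bound the number of tests and the number of moves separately.

\begin{lemma}\label{lem:tests}
Procedure {\tt Climb} performs at most $4m$ tests.
\end{lemma}

\begin{proof}
Whatever its outcome, a splitting test removes at least $\theta$ hypotheses. Since initially $|H|\leq m^2$, at most $m$ tests are performed with $\theta=m$.

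Consider any other test, and suppose that it reduces $|H|$ from $k$ to $k'$. Then $k-k'\geq k^2/(6m^2)$, so
\[
\frac1{k'}-\frac1k=\frac{k-k'}{kk'}\geq\frac1{6m^2}.
\]
The quantity $1/|H|$ is positive, never decreases, and is at most $1/(4m)$ before each test. Hence there are at most $3m/2+1$ such tests. The total is at most $5m/2+1\leq4m$.
\end{proof}

\begin{lemma}\label{lem:moves}
Procedure {\tt Climb} makes fewer than $3m$ moves.
\end{lemma}

\begin{proof}
Suppose that a $\tau$-th move is made, and let $H^*$ be the set of hypotheses at the moment when $z_\tau$ is chosen. Then $|H^*|\geq4m$, and $H^*$ is contained in all earlier sets of hypotheses. By (\ref{eq:inv}),
\begin{equation}\label{eq:star}
|H^*\setminus A(z_t,l)|<m\qquad\text{for all }0\leq t\leq\tau\text{ and all }l.
\end{equation}

\begin{claim}\label{cl:disjoint}
If $0\leq t$ and $t+2\leq u\leq\tau$, then $z_t+M$ and $z_u+M$ are disjoint.
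\end{claim}

\begin{proofclaim}
Suppose that $z_t+x_i=z_u+x_j$, that is, $z_u=z_t+x_i-x_j$. Then, for every $l$,
\[
T(z_t;i,j,l)=A(z_t,i)\cap A(z_u,j)\cap A(z_u,l).
\]
By (\ref{eq:star}), this test contains more than $|H^*|-3m\geq m$ elements of $H^*$.

Consider the moment when $z_{t+1}$ was chosen. At this moment $H\supseteq H^*$ and $\theta\leq m$, so none of the above tests was light. None was splitting either, as the robot decided to move. Thus the pair $(i,j)$ was safe at $z_t$, and the choice in line~\ref{l:choose} gives $z_{t+1}\succeq z_t+x_i-x_j=z_u$. However, $z_u\succ z_{t+1}$ by Lemma~\ref{lem:up}, a contradiction.
\end{proofclaim}

Let $U$ be the union of the sets $z_t+M$ over all even $t\leq\tau$. By the claim, $|U|\geq m(\tau+1)/2$. We count the pairs $(h,y)\in H^*\times U$ with $h+y\in V$. By (\ref{eq:star}), each $y$ is in more than $|H^*|-m\geq\frac34|H^*|$ such pairs. Each $h$ is in at most $n$ of them. Hence $\frac34|U|\leq n\leq m^2$, which gives $\tau+1\leq8m/3$.
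\end{proof}

\begin{lemma}\label{lem:climb}
If {\tt Survey}$(R)$ has returned a set $M$ of size $m$, then {\tt Climb}$(M)$ costs at most $36mR$. It ends with the robot at $0$ and with $|H|<4m$.
\end{lemma}

\begin{proof}
Every iteration of the loop is a test or a move, so the loop ends by Lemmas~\ref{lem:tests} and~\ref{lem:moves}. A test costs at most $6R$. A move, together with its retracing, costs at most $4R$. The total is at most $4m\cdot6R+3m\cdot4R=36mR$.
\end{proof}

It remains to specify {\tt Look}$(R)$ in a geometric graph. For each available direction, the robot walks in this direction and continues through points of degree 2. It stops when it meets a vertex, meets a dead end, or has covered distance $R$, and then it comes back. This finds all links of length at most $R$, at cost at most $2\Delta R$. The complete algorithm is Algorithm~\ref{alg:one}.

\begin{algorithm}
\caption{{\tt Localize1}}\label{alg:one}
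\begin{algorithmic}[1]
\State $r:=r_0$
\While{$|H|>1$}
\State $M:={\tt Survey}(r)$
\If{$|M|=m$}
\State Execute {\tt Climb}$(M)$, and then {\tt Eliminate}$(r)$
\EndIf
\State $r:=2r$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:graph}
In every geometric graph of bounded degree with $n$ vertices, and from every starting point $s$, Algorithm {\tt Localize1} determines $s$ at cost $O(\sqrt n\cdot\max\{r_0,\OPT(s)\})$. The hidden constant does not depend on the dimension.
\end{theorem}

\begin{proof}
We first show that, after the phase with parameter $r$, all hypotheses are $r$-twins. If $|M|=m$, this is Proposition~\ref{pro:elim}.

Suppose that $|M|<m$, and let $h,h'\in H$. Let $h+y$ be any point at distance at most $r$ from $h$, and take a shortest path from $h$ to $h+y$. Let $h+b$ be its last vertex, or let $b=0$ if it has none. By Proposition~\ref{pro:survey} we have $b\in M\cup\{0\}$, so {\tt Look}$(r)$ was executed at $b$ and traversed the rest of the path. Thus the robot has been at $y$. It follows that $h'+y\in E$, and that the views at $h+y$ and at $h'+y$ are equal. Hence every route of length at most $r$ that is feasible for $h$ is feasible for $h'$, with the same views. By symmetry, $h$ and $h'$ are $r$-twins.

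Consequently, the algorithm halts at the latest in the first phase with $r>\OPT(s)$. In this phase $r\leq\max\{r_0,2\OPT(s)\}$. By Proposition~\ref{pro:survey}, Lemma~\ref{lem:climb} and Proposition~\ref{pro:elim}, a phase costs at most $(4\Delta+2)mr+36mr+8mr$. Summing over the phases, in which $r$ doubles, proves the theorem.
\end{proof}

\section{Polygons with holes}\label{sec:poly}

In this section $E$ is a polygon with holes. We present Algorithm {\tt Localize2}, whose competitive ratio is again $O(\sqrt n)$. No general position assumption is made.

\subsection{High level idea}

If the survey finds $m$ vertices, we proceed exactly as before. The other case needs a new argument. The robot can no longer visit all points within distance $r$, since they form a two-dimensional set. Yet any of them could offer a view, through a narrow opening, of some distant detail that identifies the start.

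We draw a square $Q$ of side $2r$ around the start, and extend the survey to radius $9r$. The survey then determines everything that is visible {\em inside} $Q$ from the points at distance at most $r$. A line of sight that leaves $Q$ crosses the boundary of $Q$, and the rest of it is visible from the crossing point. So it suffices to walk along the easily reachable pieces of this boundary, which we call gates. Each gate is visited at cost $O(r)$. Apart from a constant number of exceptions, each gate can be charged to a nearby vertex, and there are fewer than $m$ of those.

\subsection{Algorithm and analysis}

We first implement {\tt Look}. This needs a little care, because a view is just a set, in which vertices are not marked.

\begin{proposition}\label{pro:look}
In a polygon with holes, {\tt Look}$(R)$ can be executed at cost at most $4R$. Links passing through the interior of $E$ are determined by the view alone.
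\end{proposition}

\begin{proof}
Let $p$ be the current point of the map. The open segment of a link from $p$ contains no vertex and cannot cross an edge. So it lies either in an edge or in the interior of $E$.

Links of the first type exist only if $p$ is on the boundary of $E$. The robot finds them by walking in each of the two boundary directions until it steps on a vertex or has covered distance $R$, and coming back. This costs at most $4R$.

For links of the second type, let $u$ be a direction pointing from $p$ into the interior of $E$. Let $q$ be the first boundary point of $E$ on the open ray from $p$ in this direction. All points strictly between $p$ and $q$ are interior to $\Vis(p)$, while $q$ is not. So the view determines $q-p$. It remains to show that the view also determines whether $q$ is a vertex.

Near $q$, the polygon coincides with a cone $K$ with apex $q$, which contains $p$ in its interior. A point $y$ close to $q$ is visible from $p$ if and only if $[p,y]\subseteq K$. If $K$ is convex, then $\Vis(p)$ coincides with $K$ near $q$. Otherwise, the hidden points near $q$ form the convex cone generated by the complement of $K$ and by the direction $u$. The angle of this cone is smaller than $\pi$, since $-u$ points into the interior of $K$. In both cases, $\Vis(p)$ coincides with a half-plane near $q$ if and only if $q$ is not a vertex.
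\end{proof}

Suppose now that {\tt Survey}$(9r)$ has returned a set $M$ with $|M|<m$.

\begin{lemma}\label{lem:feasible}
A route of length at most $9r$ that is feasible for one hypothesis is feasible for all of them.
\end{lemma}

\begin{proof}
Let $y$ be a point of such a route, feasible for $h\in H$, and let $h'\in H$. A shortest path from $h$ to $h+y$ has length at most $9r$. By Proposition~\ref{pro:survey}, its last segment starts at $h+b$ for some $b\in M\cup\{0\}$. The robot has been at $b$, so the views at $h+b$ and at $h'+b$ are equal. Hence $h'+y$ is visible from $h'+b$, and in particular $h'+y\in E$.
\end{proof}

Let $Q=[-r,r]^2$. Its diameter is smaller than $3r$. Fix $h\in H$. A point of $Q$ is {\em accessible} if it is the end of a route of length at most $4r$ that stays in $Q$ and is feasible for $h$. For each side $\ell$ of $Q$, the set $\ell\cap(E-h)$ is a finite union of disjoint closed segments, possibly reduced to points. Those that contain an accessible point are called {\em gates}.

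Every point of a gate is the end of a route of length at most $6r$ that stays in $Q$ and is feasible for $h$. By Lemma~\ref{lem:feasible}, the accessible points and the gates do not depend on the choice of $h$. So the robot knows them and can execute Algorithm~\ref{alg:sweep}.

\begin{algorithm}
\caption{Procedure {\tt Sweep}$(r)$}\label{alg:sweep}
\begin{algorithmic}[1]
\ForAll{gates $g$}
\State Follow a feasible route of length at most $4r$ to an accessible point of $g$
\State Walk along $g$ to each of its two ends and back to this point
\State Come back to $0$ along the same route
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:gates}
There are at most $3m+13$ gates, and {\tt Sweep}$(r)$ costs at most $192mr$.
\end{lemma}

\begin{proof}
Translate the map so that $s=0$. Let $C$ be the path-connected component of $0$ in $E\cap Q$. It contains all gates.

At most 8 gates contain a corner of $Q$. For each other gate, choose one of its ends $e$. This point lies in the interior of a side $\ell$ of $Q$, lies on the boundary of $E$, and is at distance at most $6r$ from $0$. Different gates give different points $e$.

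If $e$ is a vertex, we charge the gate to it. Otherwise $e$ is interior to an edge $f$ of $E$. This edge is not parallel to $\ell$, as $e$ is an end of the gate. So $c=f\cap Q$ is a segment with one end at $e$, of length less than $3r$, and $c\subseteq C$. If the other end of $c$ is a vertex, we charge the gate to this vertex. If not, then $c$ contains no vertex and is the entire intersection of $Q$ with the line of $f$. We then call $c$ a {\em chord}, and charge the gate to it.

Every charged vertex is at distance at most $9r$ from $0$, so it belongs to $M$. It is charged at most three times: once as the point $e$, and once through each of its two edges. A chord is charged at most twice.

\begin{claim}
There are at most four chords.
\end{claim}

\begin{proofclaim}
Along a chord $c$, the exterior of $E$ lies on one side of the line of $c$. Let $F_c$ be the set of points of $Q$ lying strictly on this side. The line crosses a side of $Q$ at an interior point, so $F_c$ contains a corner of $Q$. A path in $Q$ from $c$ to a point of $F_c$ leaves $E$ immediately after its last point on $c$. Hence $F_c\cap C=\emptyset$.

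Let $c'$ be another chord. The two chords lie on different edges and contain no vertices, so they are disjoint. The convex set $F_c$ avoids $c'\subseteq C$, and thus lies strictly on one side of the line of $c'$. If $F_c\subseteq F_{c'}$, then taking closures gives $c\subseteq F_{c'}\cup c'$. This is impossible, since $c\subseteq C$ and $c\cap c'=\emptyset$. Hence $F_c$ and $F_{c'}$ are disjoint, and different chords account for different corners of $Q$.
\end{proofclaim}

The number of gates is therefore at most $8+3(m-1)+8=3m+13\leq16m$. A gate has length at most $2r$, so visiting it costs at most $4r+4r+4r=12r$.
\end{proof}

\begin{lemma}\label{lem:sweep}
After {\tt Sweep}$(r)$, all hypotheses are $r$-twins.
\end{lemma}

\begin{proof}
Let $h,h'\in H$. By Lemma~\ref{lem:feasible}, they have the same feasible routes of length at most $r$. Let $\gamma$ be such a route, and let $x$ be its end. It is enough to prove that the views at $h+x$ and at $h'+x$ are equal.

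Suppose that $[x,y]\subseteq E-h$. We have $\gamma\subseteq Q$, so the segment $[x,y]$ has a last point $y'$ in $Q$. The route $\gamma$ followed by $[x,y']$ stays in $Q$, has length at most $4r$, and is feasible for $h$. Thus $y'$ is accessible, and $[x,y']\subseteq E-h'$ by Lemma~\ref{lem:feasible}.

If $y'\neq y$, then $y'$ is on the boundary of $Q$, and so it lies in a gate. The robot has been at $y'$, so the views at $h+y'$ and at $h'+y'$ are equal. This gives $[y',y]\subseteq E-h'$. In both cases $[x,y]\subseteq E-h'$. Exchanging $h$ and $h'$ completes the proof.
\end{proof}

The complete algorithm is Algorithm~\ref{alg:two}.

\begin{algorithm}
\caption{{\tt Localize2}}\label{alg:two}
\begin{algorithmic}[1]
\State $r:=r_0$
\While{$|H|>1$}
\State $M:={\tt Survey}(9r)$
\If{$|M|=m$}
\State Execute {\tt Climb}$(M)$, and then {\tt Eliminate}$(r)$
\Else
\State Execute {\tt Sweep}$(r)$
\EndIf
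\State $r:=2r$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
In every polygon with holes with $n$ vertices, and from every starting point $s$, Algorithm {\tt Localize2} determines $s$ at cost $O(\sqrt n\cdot\max\{r_0,\OPT(s)\})$.
\end{theorem}

\begin{proof}
Consider the phase with parameter $r$. By Propositions~\ref{pro:survey} and~\ref{pro:look}, the survey costs at most $90mr$. If $|M|=m$, then {\tt Climb} costs at most $324mr$ by Lemma~\ref{lem:climb}, and {\tt Eliminate} costs at most $8mr$. Otherwise {\tt Sweep} costs at most $192mr$ by Lemma~\ref{lem:gates}. So the phase costs at most $422mr$.

By Proposition~\ref{pro:elim} or Lemma~\ref{lem:sweep}, all hypotheses are $r$-twins at the end of the phase. Hence the algorithm halts at the latest in the first phase with $r>\OPT(s)$. Its total cost is at most $844m\cdot\max\{r_0,2\OPT(s)\}$.
\end{proof}

We end this section by removing the parameter $r_0$. Triangulating $E$ shows that $s$ either is a vertex or has a link through the interior of $E$. By Proposition~\ref{pro:look}, the first view thus reveals the relative position of a vertex. So it leaves a set $H_0$ of at most $n$ hypotheses. Suppose that $|H_0|>1$, as otherwise no move is needed. If $\OPT(h)>0$ for all $h\in H_0$, the robot takes $r_0=\min_{h\in H_0}\OPT(h)$, and its cost is $O(\sqrt n\cdot\OPT(s))$. If $\OPT(h)=0$ for some $h\in H_0$, then no algorithm has a finite ratio with respect to $\OPT$ alone, because every algorithm started at $h$ must move.

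\section{Lower bounds}

In this section we show that our ratio is optimal and that the compass is needed to achieve it. A randomized algorithm is a probability distribution over correct deterministic algorithms, and its cost is the expected distance travelled. We assume that $r_0\leq1$.

Let $k\geq8$ be even. We say that starting points $s_1,\dots,s_k$ of $E$ are {\em confusable} if there is a reference environment $B$ containing $0$, with subsets $Z_1,\dots,Z_k$ called {\em zones}, such that:
\begin{enumerate}
\item[(a)] every route in $B$ of length at most $k/2$ that avoids $Z_i$ is feasible for $s_i$, and shows the same views from $s_i$ as in $B$;
\item[(b)] every path in $B$ between two different zones has length at least 1;
\item[(c)] $\OPT(s_i)\leq4$ for all $i$.
\end{enumerate}

\begin{lemma}\label{lem:confuse}
If $E$ has $k$ confusable starting points, then every randomized algorithm has competitive ratio at least $(k-2)/16$ in $E$.
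\end{lemma}

\begin{proof}
Take a deterministic algorithm with the map of $E$. Feed it the views of $B$ until it halts or has travelled distance $k/2-1$. By (b), its trajectory meets at most $k/2$ zones. By (a), the execution from $s_i$ begins in the same way for each of the other indices $i$. There are at least $k/2\geq2$ such indices, so a correct algorithm cannot have halted. Its average cost over $s_1,\dots,s_k$ is therefore at least $(k-2)/4$. The same bound holds for the average expected cost of a randomized algorithm, and (c) concludes the proof.
\end{proof}

\begin{proposition}\label{pro:lower}
Every randomized localization algorithm has competitive ratio $\Omega(\sqrt n)$ in each of the following classes: geometric trees of degree 3, simple polygons, and rectangular rooms with disjoint axis-parallel rectangular obstacles.
\end{proposition}

\begin{proof}
In each class we describe a gadget with $O(k)$ vertices, which serves as the reference environment. The environment $E$ contains $k$ disjoint translates of the gadget, and $s_i$ is the origin of the $i$-th one. The $i$-th translate carries a {\em mark} that can be perceived only from the zone $Z_i$. The marks have different sizes, so walking along one of them determines the position. Then $n=O(k^2)$, and Lemma~\ref{lem:confuse} gives the result.

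{\em Trees.} The view is the set of directions. The gadget is the segment $[0,1]\times\{0\}$ with $k$ vertical teeth of length 1 rising from interior points, and $Z_j$ is the tip of the $j$-th tooth. The $i$-th mark prolongs the $i$-th tooth by $i/k$. Each translate is joined to a common horizontal spine by a segment of length $k$ descending from its origin. Properties (a)--(c) are immediate.

{\em Simple polygons.} The gadget is the hall $[-\frac12,\frac12]^2$ with $k$ disjoint thin corridors. Each corridor rises from the hall by 1 and then turns into a short horizontal dead end. The zone $Z_j$ is the part of the $j$-th corridor at or above the floor of its dead end. The $i$-th mark is a small rectangular notch in this floor, whose bottom edge has a length shared by no other edge. From the unmarked gadget, one can look into the notch only from $Z_i$. Each hall is joined to a common spine by a thin corridor that descends by $k$ and then makes two right-angle turns, which hide the spine. Again (a)--(c) hold.

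{\em Rectangles.} Let $\delta=1/(100k)$. The gadget contains the shelves $[1,3]\times[10j\delta,(10j+2)\delta]$, for $0\leq j\leq k$. Between them are $k$ channels of height $8\delta$, with centers $q_j=(2,(10j-4)\delta)$. The $j$-th channel contains two screens, $q_j\pm\big([2\delta,3\delta]\times[-3\delta,3\delta]\big)$. We put $Z_j=q_j+[-4\delta,4\delta]^2$. The $i$-th mark is a square obstacle with center $q_i$ and side $\delta/i$.

A line of sight from the mark that passes a screen has slope at least $5/6$ in absolute value, so it hits a shelf before leaving $Z_i$. Thus the mark affects the views only in $Z_i$. Property (b) holds because the channels have length 2. Property (c) holds because the robot can reach the mark and walk around it within distance 3.

Finally, we surround the gadget by four disjoint walls: the rectangle $[-k-1,k-\frac1{10}]\times[k,k+1]$ and its rotations about the origin by multiples of $\pi/2$. The gaps between the walls are slits of width $1/10$ and depth 1. A line of sight that enters a slit from a point at distance at most $k/2$ from the origin drifts sideways by at least $1/4$ per unit of depth, so it does not get through. Placing the $k$ translates in one large room, we obtain (a).
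\end{proof}

A robot without a compass still measures its own moves and turns, but does not know its initial orientation. A start is then a point together with an orientation, and routes, views and $\OPT$ are defined in the robot's own frame. Lemma~\ref{lem:confuse} holds in this model with the same proof.

\begin{proposition}\label{pro:compass}
Without a compass, every randomized localization algorithm has competitive ratio $\Omega(n)$ in simple polygons.
\end{proposition}

\begin{proof}
Take a small regular $k$-gon. Attach to each of its sides a thin corridor of length 1 that turns into a short dead end, so that the polygon is invariant under rotation by $2\pi/k$. This is the reference environment, with zones defined as for simple polygons above. Obtain $E$ by cutting a notch in just one dead end. Choose a start in the $k$-gon, away from its center, and consider its $k$ images under the rotations. In the robot's frame, these starts differ only in which corridor has the notch. They are thus confusable, and $n=O(k)$.
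\end{proof}

\section{Conclusion}

The competitive ratio of localization with a map and a compass is $\Theta(\sqrt n)$, both in polygons with holes and in geometric graphs of bounded degree. Cycles, obstacles and long-range vision therefore do not make the problem harder than it is in trees, and randomization does not make it easier.

Two questions remain. The first concerns a robot with vision in a three-dimensional polyhedron. Procedure {\tt Climb} works there without change, but our count of gates is planar: in space, the surroundings of the robot can be intricate without containing any vertex. The second concerns the parameter. Among $b$ convex obstacles with arbitrarily many vertices, can the ratio $O(\sqrt b)$ be achieved?

\end{document}
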